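\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\F{\mathbf F}
\def\T{\mathbf T}
\def\Tsc{\T^{\mathrm{sc}}}
\def\Ot{\mathcal O}
\def\D{\mathcal D}
\def\Eis{\mathfrak I}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\fa{\mathfrak a}
\def\Qbar{\overline{\Q}}
\def\rhobar{\overline{\rho}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Gal{\mathrm{Gal}}
\def\ad{\mathrm{ad}^0}
\def\diag{\mathrm{diag}}
\def\Tr{\mathop{\mathrm{Trace}}}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{df}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\title{Eisenstein Hecke Algebras of Level $p^2$\\ and Vandiver's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an $R=\T$ theorem for the $p$-Eisenstein newforms of weight two and level $\Gamma_0(p^2)$ that are supercuspidal at $p$, with no hypothesis on Bernoulli numbers or class groups, and we compute the rank and the embedding dimension of $\T$. Under the Bernoulli hypothesis with which Calegari answered a question of Gross and Lubin, his discrete valuation ring is always $\Z_p$. Without that hypothesis, these Hecke algebras are all discrete valuation rings if and only if Vandiver's conjecture holds for $p$. With an auxiliary tame level, we give examples that are not discrete valuation rings.
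\end{abstract}

\section{Introduction}

In \cite{Cal}, Calegari studied the Hecke algebra of weight two and level $\Gamma_0(p^2)$, completed at the maximal ideal attached to the representation
$$\mat{\chi^k}{0}{0}{\chi^{1-k}} \mod p,$$
where $\chi$ is the cyclotomic character. Gross and Lubin \cite[p.~310]{GL} had asked whether this completion is always a discrete valuation ring. Calegari proved that it is, provided that $p$ divides neither $B_{2k}$ nor $B_{p+1-2k}$, by identifying it with the deformation ring of a non-split extension \cite[Theorem 2.6]{Cal}. He showed that the ring is $\Z_p$ when $p\equiv 3 \bmod 4$ and $k=(3p-1)/4$. He left open whether it is always $\Z_p$, and suspected that it is not.

In this paper we remove the hypothesis on Bernoulli numbers. That hypothesis turns out to hold exactly when the Hecke algebra is $\Z_p$. When it fails, twists of forms of level $\Gamma_1(p)$ appear, and the ring which matches Calegari's deformation conditions is the quotient $\Tsc$ acting on the forms that are supercuspidal at $p$. We show that $\Tsc$ is always a deformation ring and is always Gorenstein. Its rank is given by Eisenstein congruences in level one, and its embedding dimension by two even eigenspaces of the class group of $\Q(\zeta_p)$. We do not prove that $\Tsc$ is always a discrete valuation ring: we prove that this statement is equivalent to Vandiver's conjecture, and that it becomes false if one allows a tame level.

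\medskip

The argument of \cite{Cal}, which builds on \cite{BC}, needs the extension of each residual character by the other to be unique. Hypotheses of this kind also occur in the later $R=\T$ theorems of Berger and Klosin \cite{BK} and of Deo \cite{Deo}. In the ordinary setting, which contains the level $\Gamma_1(p)$ problem of \cite{Cal} and which we do not revisit, Wake and Wang-Erickson \cite{WWE} prove $R=\T$ under Vandiver's conjecture. Ohta \cite{Ohta} and Wake \cite{Wake} relate the Gorenstein property of the ordinary Hecke algebra to companion forms and to class groups, and our criterion is a supercuspidal counterpart of their results. Without uniqueness of extensions, Pan \cite{Pan} proves modularity of characteristic zero points, and Zhang \cite{Zhang} determines the dimension of the unrestricted pseudodeformation ring. Their theorems do not detect nilpotent elements, and so do not give the tangent space of a Hecke algebra. For that we must show that the deformation ring has no $p$-torsion, although it need not be a complete intersection. We do this by resolving it by Cohen--Macaulay modules over a determinantal ring.

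\section{Results}

Let $p\ge5$ be prime and fix an isomorphism $\Qbar_p\simeq\mathbf C$. Let $\omega$ be the Teichm\"uller character, and let $I_p\subset G_p$ be inertia and decomposition groups at $p$. Let $\varepsilon$ be an even primitive Dirichlet character whose conductor $N$ and order are both prime to $p$. The case considered in \cite{Cal} is $N=1$. Put $\Ot=\Z_p[\varepsilon]$, with residue field $\F$. Fix $k\in\Z/(p-1)\Z$ with
$$2k\not\equiv0,2 \mod p-1.$$
(If $N=1$, the four excluded values of $k$ support no cusp forms; see the end of Section~\ref{sec:count}.) Put $\chi_1=\varepsilon\omega^k$ and $\chi_2=\omega^{1-k}$. Let $\kappa$ be the integer with $4\le\kappa\le p-3$ and $\kappa\equiv2k \bmod p-1$, and let $\kappa'=p+1-\kappa$.

\begin{df}
Let $\Eis$ be the maximal ideal of $\Ot[T_\ell:\ell\nmid Np]$ generated by $p$ and the elements $T_\ell-\chi_1(\ell)-\chi_2(\ell)$. Let $\T_\Eis$ be the completion at $\Eis$ of the image of this ring in the endomorphisms of $S_2(\Gamma_0(Np^2),\varepsilon)$. Let $\Tsc$ be the quotient of $\T_\Eis$ that acts faithfully on the newforms that are supercuspidal at $p$.
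\end{df}

Let $L$ be the abelian field cut out by $\varepsilon$ and $\omega$. Our results involve four integers.
\begin{itemize}
\item $n$ is the number of normalized eigenforms in $S_\kappa(\Gamma_0(N),\varepsilon)$ with $a_\ell\equiv1+\varepsilon(\ell)\ell^{\kappa-1}$.
\item $n'$ is the number of normalized eigenforms in $S_{\kappa'}(\Gamma_0(N),\varepsilon)$ with $a_\ell\equiv\varepsilon(\ell)+\ell^{\kappa'-1}$.
\item $r$ and $s$ are the dimensions of the eigenspaces of $\mathrm{Cl}(L)\otimes\F$ for the even characters $\varepsilon^{-1}\omega^{2-2k}$ and $\varepsilon\omega^{2k}$ respectively.
\end{itemize}
The congruences are required for all $\ell\nmid Np$, modulo the maximal ideal of $\overline{\Z}_p$.

Let $K/\Q_p$ be a finite extension of ramification degree $p+1$. Call a finite $G_p$-module \emph{flat} if its restriction to $G_K$ comes from a finite flat group scheme over $\Ot_K$. This property depends only on the action of $I_p$, and passes to submodules, quotients and finite sums. A representation over a complete local ring is flat if its artinian quotients are.

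Let $G$ be the Galois group over $\Q$ of the maximal extension of $L$ unramified outside $p$. Fix $\delta\in I_p$ with $\chi_1(\delta)\ne\chi_2(\delta)$. For a local artinian $\Ot$-algebra $A$ with residue field $\F$, let $\D(A)$ be the set of continuous homomorphisms $\rho:G\to\GL_2(A)$ such that:
\begin{enumerate}
\item $\rho$ reduces to $\diag(\chi_1,\chi_2)$, and $\rho(\delta)$ is diagonal.
\item $\det\rho=\varepsilon\chi$.
\item $\rho$ is flat.
\end{enumerate}
The condition on $\rho(\delta)$ only restricts the choice of basis. The residual representation is flat by Theorem~\ref{thm:local} below, so by \cite{Maz,Ram} the functor $\D$ is pro-represented by a ring $\widetilde R$. Let $R\subset\widetilde R$ be the closed $\Ot$-subalgebra generated by the traces. It plays the role of the pseudodeformation rings of \cite{WWE}.

\begin{theorem}\label{thm:main}
There is an isomorphism $R\simeq\Tsc$ sending $\Tr\rho(\mathrm{Frob}_\ell)$ to $T_\ell$. Moreover:
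\begin{enumerate}
\item $\Tsc$ is Gorenstein of rank $1+n+n'$ over $\Ot$. The rank of $\T_\Eis$ is $1+2n+2n'$.
\item The minimal number of generators of the maximal ideal of $\Tsc$ is $(1+r)(1+s)$.
\item $\Tsc$ is a discrete valuation ring if and only if $r=s=0$. It is a complete intersection if and only if $rs=0$.
\end{enumerate}
\end{theorem}

Calegari deforms a non-split representation instead. We determine exactly when this gives the Hecke algebra.

\begin{theorem}\label{thm:nonsplit}
Let $\rhobar:G\to\GL_2(\F)$ be a non-split representation with subrepresentation $\chi_1$ and quotient $\chi_2$. Then $\rhobar$ is flat. Let $R(\rhobar)$ be the universal ring for its flat deformations of determinant $\varepsilon\chi$. If $r=0$, then $R(\rhobar)\simeq\Tsc$. If $r>0$, then $R(\rhobar)$ surjects onto $\F[[t_1,\dots,t_r]]$, and so is not finite over $\Ot$.
\end{theorem}

The next two corollaries concern the question of Gross and Lubin itself.

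\begin{cor}\label{cor:Zp}
Let $N=1$. If $p\nmid B_\kappa B_{\kappa'}$, then $R(\rhobar)=\T_\Eis=\Tsc=\Z_p$. Otherwise $\Tsc\ne\Z_p$, and $\T_\Eis$ is not a domain.
\end{cor}

\begin{cor}\label{cor:vandiver}
Let $N=1$. Then $\Tsc$ is a discrete valuation ring for every $k$ as above if and only if $p$ does not divide the class number of $\Q(\zeta_p)^+$. In that case $\Tsc$ is totally ramified over $\Z_p$ of degree $1+n+n'$.
\end{cor}

By \cite{HHO}, this condition holds for all $p<2^{31}$. With tame level, the corresponding statement is false.

\begin{cor}\label{cor:counter}
Let $p\ge13$ with $p\equiv1\bmod4$, and let $k=(p-1)/4$. There is a character $\varepsilon$ with $\varepsilon^2=1$ for which $\Tsc$ is not a discrete valuation ring.
\end{cor}

\section{Generalities on split Eisenstein representations}\label{sec:gen}

Put $\eta=\chi_1/\chi_2=\varepsilon\omega^{2k-1}$. This character is odd, and $\eta$, $\omega\eta$ and $\omega\eta^{-1}$ are all ramified at $p$. The trace zero adjoint of $\chi_1\oplus\chi_2$ is $\ad=\F\oplus\F(\eta)\oplus\F(\eta^{-1})$.

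\begin{lemma}\label{lem:coh}
For $\nu=1,\eta,\eta^{-1}$, the dimension of $H^2(G,\F(\nu))$ is $0,r,s$ respectively, and the dimension of $H^1(G,\F(\nu))$ is $1,1+r,1+s$.
\end{lemma}

\begin{proof}
Since $[L:\Q]$ is prime to $p$, the group $H^i(G,\F(\nu))$ is the $\omega\nu^{-1}$-eigenspace of $H^i(\Ot_L[1/p],\mu_p)\otimes\F$. The character $\omega\nu^{-1}$ is ramified at $p$, so it does not occur in the permutation module on the primes above $p$. The Kummer sequence therefore identifies $H^2$ with the $\omega\nu^{-1}$-eigenspace of $\mathrm{Cl}(L)\otimes\F$. For $\nu=1$ this is the $\omega$-eigenspace for $\Q(\zeta_p)$, which vanishes by Stickelberger's theorem. The same sequence shows that $\dim H^1-\dim H^2$ is the multiplicity of $\omega\nu^{-1}$ in $\Ot_L^\times\otimes\F$. By Dirichlet's unit theorem this is one, both for $\omega$ (because of $\zeta_p$) and for a non-trivial even character.
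\end{proof}

By a \emph{lift} we mean a representation of $G$ or of $G_p$ satisfying conditions 1 and 2 in the definition of $\D$. Let $A_G$ and $A_p$ be the universal rings for lifts. Their maximal flat quotients are $\widetilde R$ and a ring $A_p^{\mathrm{fl}}$, and $\widetilde R=A_G\otimes_{A_p}A_p^{\mathrm{fl}}$. Each class in $H^1(\F(\eta^{\pm1}))$ contains a unique cocycle vanishing at $\delta$. Hence the tangent spaces of $A_G/p$ and $A_p/p$ are $H^1(G,\ad)$ and $H^1(G_p,\ad)$.

Let $A$ be any of these four rings, and write its universal lift as
$$\rho=\mat abcd.$$
The conjugate of $\rho$ by $\diag(1+t,1)$ is classified by a map $\mu:A\to A[[t]]$. We say that $y\in A$ has \emph{weight} $j$ if $\mu(y)=(1+t)^jy$. Thus $a(g),b(g),c(g),d(g)$ have weights $0,1,-1,0$, and the natural maps between the four rings preserve weights.

\begin{lemma}\label{lem:weights}
Each element of $A$ is uniquely a convergent sum $\sum_{j\in\Z}y_j$ with $y_j$ of weight $j$. The elements of weight zero form the closed $\Ot$-subalgebra generated by the traces.
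\end{lemma}

\begin{proof}
Such a sum exists because finitely many matrix entries generate $A$ topologically, and the off-diagonal ones lie in $\m_A$. Suppose that $\sum y_j=0$. Applying $\mu$ and reducing modulo $\m_A^i$ gives a finite relation $\sum \bar y_j(1+t)^j=0$ in $(A/\m_A^i)[[t]]$. The powers of $1+t$ are linearly independent, so $y_j\in\m_A^i$ for every $i$, and $y_j=0$.

It follows that the part of weight zero is topologically generated by the elements $a(g)$, $d(g)$ and $b(g)c(h)$. It contains the traces. Conversely, $a(\delta)$ and $d(\delta)$ lie in the trace ring by Hensel's lemma, and their difference is a unit. So $a(g)$ and $d(g)$ can be recovered from $\Tr\rho(g)$ and $\Tr\rho(\delta g)$. Finally $b(g)c(h)=a(gh)-a(g)a(h)$.
\end{proof}

In particular, the kernel of a weight preserving map contains the components of each of its elements.

Fix $\gamma\in I_p$ with $\chi(\gamma)=1+p$. By Lemma~\ref{lem:coh} there is a surjection
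$$\widehat S=\Ot[[w,b_0,\dots,b_r,c_0,\dots,c_s]]\longrightarrow A_G$$
which is an isomorphism on tangent spaces modulo $p$, and which sends $w$ to $a(\gamma)-1$, each $b_i$ to a value of $b$, and each $c_i$ to a value of $c$. Give $w,b_i,c_i$ the weights $0,1,-1$, and let $S_j\subset\widehat S$ be the closed span of the monomials of weight $j$. Then $S_0$ is a complete noetherian local ring with maximal ideal $\m_0=(p,w,b_ic_j)$, and each $S_j$ is a finite $S_0$-module.

\begin{lemma}\label{lem:pres}
The kernel of $\widehat S\to A_G$ is generated by elements $f_1,\dots,f_r\in\m_0S_1$ and $g_1,\dots,g_s\in\m_0S_{-1}$.
\end{lemma}

\begin{proof}
We keep track of weights in the obstruction argument of \cite[\S1.6]{Maz}. Let $J$ be the kernel and $\n$ the maximal ideal of $\widehat S$. By Lemma~\ref{lem:weights}, the finite dimensional space $J/\n J$ is graded by weight. Lift $\rho$ to a continuous map $\tilde\rho:G\to\GL_2(\widehat S)$ whose entries have weights $0,1,-1,0$. After scaling the first column, we may assume that $\det\tilde\rho=\varepsilon\chi$. Then
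$$\tilde\rho(gh)\tilde\rho(h)^{-1}\tilde\rho(g)^{-1}-1$$
is a $2$-cocycle with values in $\ad\otimes J/\n J$, and its entries again have weights $0,1,-1,0$. By \cite{Maz}, the resulting map $(J/\n J)^*\to H^2(G,\ad)$ is injective. It sends the dual of the part of weight $j$ into the summand $H^2(G,\F(\eta^j))$ if $|j|\le1$, and to zero otherwise. By Lemma~\ref{lem:coh} and Nakayama's lemma, $J$ is generated by $r$ elements of weight $1$ and $s$ of weight $-1$. Finally $J\subset(p,\n^2)$, and the part of weight $\pm1$ of the latter ideal is $\m_0S_{\pm1}$.
\end{proof}

\subsection{Outline of the Argument}

We shall see that flatness at $p$ imposes two further relations of weight zero, which eliminate $w$ and $p$ from the cotangent space of $R$. The maximal ideal of $R$ is then minimally generated by the $(1+r)(1+s)$ products $b_ic_j$. If $r=s=0$ one can now finish as in \cite{Cal}: the maximal ideal of $R$ is principal and $R$ surjects onto a non-zero torsion free ring, so $R$ is a discrete valuation ring and the surjection is an isomorphism.

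In general we prove in turn that $R/p$ is finite, that $R$ is torsion free, and that $R[1/p]=\Tsc[1/p]$. For residually irreducible representations the second step follows from the first by counting generators and relations, as in \cite{Boe}. Here that count fails for $R$, because each $f_i$ gives rise to $s+1$ relations $f_ic_j$. Theorem~\ref{thm:koszul} takes its place.

\section{Deformations of level $\Gamma_0(Np^2)$}

\subsection{The Local Deformation Ring}

We use two results of Calegari \cite[Corollaries 5.2 and 5.20]{Cal}. Together they say that, for our $k$, a flat $G_p$-module which is an extension of $\F_p(\omega^k)$ by itself is killed by $p$ and splits over an unramified extension of $K$. Fix a Frobenius element $\phi\in G_p$ with $\chi(\phi)=1$.

\begin{lemma}\label{lem:char}
Let $A$ be artinian, and let $\psi:G_p\to A^\times$ be a flat character lifting $\chi_1$. Then $pA=0$ and $\psi(\gamma)=1$.
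\end{lemma}

\begin{proof}
After an unramified twist, $\psi(\phi)=1$. By local class field theory, $\psi$ then lifts $\omega^k$ and takes values in the subring $A'=\Z_p[\psi(\gamma)]$ of $A$. This ring has residue field $\F_p$, and $A'(\psi)$ is flat. If $A'\ne\F_p$, then $A'$ has a quotient $\Z/p^2\Z$, or a quotient $\F_p[t]/t^2$ in which $\psi(\gamma)\ne1$. This gives a flat extension of $\F_p(\omega^k)$ by itself which is either not killed by $p$ or wildly ramified, a contradiction.
\end{proof}

By local duality and the Euler characteristic formula, $H^2(G_p,\ad)=0$ and the three summands of $H^1(G_p,\ad)$ have dimensions $2,1,1$. Hence
$$A_p=\Ot[[x,w,u,v]],$$
where $x=a(\phi)-\chi_1(\phi)$, $w=a(\gamma)-1$, $u$ is a value of $b$, and $v$ is a value of $c$. Put $z=uv$ and $U=\Ot[[x,w,z]]$. The parts of $A_p$ of weights $0,1,-1$ are $U$, $uU$ and $vU$. So
$$\rho^\flat=\mat{a}{b/u}{uc}{d}$$
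is a representation of $G_p$ over $U$. Its reduction $\rhobar^\flat$ is a non-split extension with subrepresentation $\chi_1$. In fact $\rho^\flat$ is the universal deformation of $\rhobar^\flat$ with determinant $\varepsilon\chi$. Indeed, the same cohomological calculation shows that the universal ring is a quotient of a power series ring in three variables over $\Ot$, and it surjects onto $U$ because $U$ is generated by traces.

Let $\omega_2$ be the Teichm\"uller lift of a fundamental character of level two, and put $\theta=\omega_2^{\kappa-(p+1)k}$. The exponent is divisible by $p-1$ and not by $p+1$, so $\theta^{p+1}=1$ and $\theta\ne\theta^p$. Say that a representation of $G_p$ over $\Qbar_p$ has \emph{type $\tau$} if it is potentially crystalline with Hodge--Tate weights $0,1$ and inertial type $\tau=\theta\oplus\theta^p$. Such a representation is irreducible, since its Weil--Deligne representation is. It is crystalline over $K$, so its stable lattices come from $p$-divisible groups \cite{Breuil} and are flat.

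Savitt \cite[Theorems 1.4 and 6.23]{Savitt} proves that the reduced quotient $U^\tau$ of $U$ cut out by the deformations of type $\tau$ is a power series ring in one variable over $\Ot$. (In his notation $i=\kappa$ and $j=-k$. The assertion may be checked after enlarging $\Ot$.) Every $\Qbar_p$-point of $U^\tau$ has type $\tau$; see also \cite{Kisin}.

\begin{theorem}\label{thm:local}
There are $\lambda_1\in U$ and $\lambda_2\in U^\times$ such that
$$A_p^{\mathrm{fl}}=A_p/(h_1,h_2),\qquad h_1=w-\lambda_1z,\qquad h_2=p-\lambda_2z.$$
Moreover $U/(h_1,h_2)=U^\tau$, and $\rho^\flat$ is flat over this ring.
\end{theorem}

\begin{proof}
Let $I$ be the kernel of $A_p\to A_p^{\mathrm{fl}}$. Modulo $(u,v)$ the universal lift is diagonal, so $w$ and $p$ lie in $I+(u,v)$ by Lemma~\ref{lem:char}. Taking components of weight zero, we find $h_1,h_2\in I$ of the stated form, with $\lambda_1,\lambda_2\in U$. The ring $Q=U/(h_1,h_2)$ is regular of dimension two.

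Consider a $\Qbar_p$-point of $U^\tau$. Its representation is irreducible, so $z\ne0$ there. Putting $u=v=\sqrt z$ gives a point of $A_p$ at which $\rho$ is conjugate to $\rho^\flat$, and hence is flat. Thus $h_1$ and $h_2$ vanish at the given point. We obtain a surjection $Q\to U^\tau$, which is an isomorphism because both rings are domains of dimension two. In particular $p\notin\m_Q^2$, so $\lambda_2$ is a unit.

Now $A_p/(h_1,h_2)$ is a regular local ring with weight zero part $Q$. It has characteristic zero, so its $\Qbar_p$-points are Zariski dense. At each of them $uv\ne0$, so $\rho$ is conjugate to $\rho^\flat$, has type $\tau$, and is flat. Hence $I=(h_1,h_2)$. Likewise all $\Qbar_p$-points of $Q$ factor through the maximal quotient over which $\rho^\flat$ is flat, so that quotient is $Q$.
\end{proof}

Equations of the form $uv=p$ are familiar from potentially Barsotti--Tate deformation rings \cite[\S7]{EGS}. The point of the theorem is that the finite flat condition gives no larger ring.

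\subsection{Counting Newforms}\label{sec:count}

We count forms by reducing representations of $\PGL_2(\F_p)$ modulo $p$, following Ash and Stevens \cite{AS}. Lang, Pollack and Wake \cite{LPW} use modular representations in a similar way for Eisenstein congruences at level $p^2$ in residue characteristic different from $p$.

\begin{lemma}\label{lem:count}
Among the newforms occurring in $S_2(\Gamma_0(Np^2),\varepsilon)_\Eis$, exactly $1+n+n'$ are supercuspidal at $p$, and exactly $n+n'$ are not.
\end{lemma}

\begin{proof}
For a representation $V$ of $\PGL_2(\F_p)$ over $\overline{\F}_p$ or $\Qbar_p$, put
$$e(V)=\dim H^1(\Gamma_0(N),V\otimes\varepsilon)_\Eis-\dim H^0(\Gamma_0(N),V\otimes\varepsilon)_\Eis.$$
Since $p\ge5$, there is no higher cohomology. So $e$ is additive, and is unchanged on passing from a representation in characteristic zero to the reduction of a lattice. The same holds for the coefficient module $\mathrm{Sym}^i\Qbar_p^2$.

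The irreducible representations in characteristic $p$ are $V_{i,j}=\mathrm{Sym}^i\otimes\det^j$, with $0\le i\le p-1$ and $i+2j\equiv0\bmod p-1$. Twisting by $\det^j$ multiplies $T_\ell$ by $\ell^j$. By the Eichler--Shimura isomorphism, $e(V_{i,j})$ counts the eigenforms $f$ of weight $i+2$, level $N$ and character $\varepsilon$ such that
$$\rhobar_f^{\,ss}\otimes\omega^j\simeq\chi_1\oplus\chi_2,$$
with cusp forms counted twice and Eisenstein series once. (If $N=1$ and $i=0$ there is also a class in $H^0$. It corresponds to $\omega^j\oplus\omega^{j+1}$, and so does not belong to $\Eis$.)

Since $i+2\le p+1$ and $\rhobar_f$ is reducible, the theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edix} show that such an $f$ is ordinary, and that $\rhobar_f|_{I_p}$ has constituents $1$ and $\omega^{i+1}$. Therefore $e(V_{i,j})$ vanishes except for the two distinct representations
$$V=V_{\kappa-2,\,1-k},\qquad V'=V_{\kappa'-2,\,k}.$$
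Eisenstein series of level $N$ and character $\varepsilon$ correspond to factorizations of $\varepsilon$ into two characters of coprime conductors. The factors have order prime to $p$, so they are determined by their reductions, and exactly one series occurs in each case. Thus $e(V)=2n+1$ and $e(V')=2n'+1$.

We now use the decomposition numbers \cite[Lemma 3.1.1]{CDT}. The irreducible representations of dimensions $1$ and $p$ in characteristic zero reduce to $V_{0,j}$ and $V_{p-1,j}$. For $0<i<p-1$, the representation $V_{i,j}$ occurs in exactly one cuspidal representation, together with $V_{p-3-i,\,i+j+1}$, and in exactly one irreducible principal series, together with $V_{p-1-i,\,i+j}$. So one cuspidal representation $\Theta$ has constituents $V$ and $V'$. One principal series $\Pi$ has constituents $V$ and $V_{\kappa',\,k-1}$, and another, $\Pi'$, has constituents $V'$ and $V_{\kappa,\,-k}$. Neither $k-1$ nor $-k$ is congruent to $k$ or $1-k$. Hence
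$$e(\Theta)=2(1+n+n'),\qquad e(\Pi)=2n+1,\qquad e(\Pi')=2n'+1,$$
and $e$ vanishes on all other irreducible representations in characteristic zero.

Finally we interpret these numbers in weight two. A generic representation $\pi_p$ of $\GL_2(\Q_p)$ with unramified central character has conductor dividing $p^2$ if and only if it has a vector fixed by $1+pM_2(\Z_p)$. A newform belonging to $\Eis$ contributes $2$ to $e(W)$ for each irreducible $W$ in that space of fixed vectors. If $W$ is cuspidal or an irreducible principal series then it is the whole space, and $\pi_p$ is supercuspidal exactly when $W$ is cuspidal. There are just two Eisenstein systems $\alpha(\ell)+\beta(\ell)\ell$ belonging to $\Eis$, namely $(\alpha,\beta)=(\chi_1,\chi_2\omega^{-1})$ and $(\chi_2,\chi_1\omega^{-1})$. In both cases $\alpha/\beta$ is ramified at $p$, so each contributes $1$ to a single irreducible principal series. By parity, one contributes to $\Pi$ and the other to $\Pi'$. The lemma follows.
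\end{proof}

The same count disposes of the excluded values of $k$ when $N=1$. After a quadratic twist, the residual representation is then $1\oplus\omega$, and only $V_{0,0}$, $V_{p-1,0}$ and $V_{p-3,1}$ can contribute. A cusp form contributing to either of the last two would give, by the argument of \cite{Ribet}, a non-zero $\omega^{-1}$- or $\omega$-eigenspace in the $p$-class group of $\Q(\zeta_p)$. These eigenspaces vanish, so $e$ takes the values $-1,1,1$. Hence $e(W)\le1$ for every irreducible $W$ in characteristic zero. As $H^0=0$ when $\dim W>1$, and $H^1=0$ when $\dim W=1$, there are no cusp forms.

\subsection{Modularity}

Lift the map $A_p\to A_G$ to a weight preserving map $A_p\to\widehat S$ fixing $w$, and keep the names $z,h_1,h_2$ for the images of these elements. By Lemmas~\ref{lem:weights} and \ref{lem:pres} and Theorem~\ref{thm:local},
\begin{equation}\label{eq:pres}
R=S_0/\fa,\qquad \fa=\sum_{i=1}^rf_iS_{-1}+\sum_{i=1}^sg_iS_1+h_1S_0+h_2S_0.
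\end{equation}

\begin{lemma}\label{lem:embdim}
The space $\m_R/\m_R^2$ has dimension $(1+r)(1+s)$.
\end{lemma}

\begin{proof}
The elements $p$, $w$ and $b_ic_j$ form a basis of $\m_0/\m_0^2$. The ideals $f_iS_{-1}$ and $g_iS_1$ lie in $\m_0^2$. Since $z$ lies in the ideal $(b_ic_j)$, the elements $h_1$, $h_2$ and $b_ic_j$ form another basis.
\end{proof}

\begin{lemma}\label{lem:finite}
The ring $R/p$ is finite.
\end{lemma}

\begin{proof}
We use the following theorem of Pan \cite[\S5.1]{Pan}, which extends work of Skinner and Wiles \cite{SW}. Suppose that $\eta$ is odd and non-trivial on $G_p$. Consider pseudodeformations of $1+\eta$ which are unramified outside a fixed finite set, have a fixed de Rham determinant, and restrict on $G_p$ to a sum of two characters. Their universal ring is finite over $\Ot[[1+p\Z_p]]$, which acts through the restriction to inertia of the local character lifting $1$.

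By Theorem~\ref{thm:local}, both $z$ and $w$ vanish in $R/p$. Since $b(g)c(h)\in zU$ for $g,h\in G_p$, the functions $a$ and $d$ are characters of $G_p$ with values in $R/p$. Since $w=0$, we have $a=\chi_1$ on $I_p$, and hence $d=\chi_2$ on $I_p$. Apply Pan's theorem to $\chi_2^{-1}\Tr\rho$. As $R/p$ is generated by traces, it is a quotient of the fibre of his ring over the closed point of $\Ot[[1+p\Z_p]]$.
\end{proof}

By Lemma~\ref{lem:finite} and Theorem~\ref{thm:koszul}, the ring $R$ is finite and free over $\Ot$.

\begin{lemma}\label{lem:surj}
There is a surjection $R\to\Tsc$ sending $\Tr\rho(\mathrm{Frob}_\ell)$ to $T_\ell$.
\end{lemma}

\begin{proof}
Let $f$ be a newform belonging to $\Tsc$. We use local--global compatibility, which at $p$ is proved in \cite{Saito}. At a prime dividing $N$, the conductor of $f$ equals that of its character, so inertia acts on $\rho_f$ through $\varepsilon\oplus1$. Thus $\rho_f$ factors through $G$. At $p$, the inertial type is $\vartheta\oplus\vartheta^p$ with $\vartheta$ tame, and $\vartheta^{p+1}=1$ because $\varepsilon$ is unramified at $p$. So $\rho_f$ is crystalline over $K$ and its lattices are flat.

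Choose a basis in which $\rho_f(\delta)$ is diagonal. The formulas in the proof of Lemma~\ref{lem:weights} show that, if the basis is suitably ordered, $a$ and $d$ are integral and reduce to $\chi_1$ and $\chi_2$, while every $b(g)c(h)$ reduces to zero. After conjugating by a diagonal matrix over a large enough field $E$, all $b(g)$ and $c(g)$ lie in $\m_E$. Then $\rho_f$ is a flat lift over $\Ot+\m_E$. We obtain a map $R\to\prod_f\overline{\Z}_p$, whose image is $\Tsc$ by the Chebotarev density theorem.
\end{proof}

\begin{lemma}\label{lem:generic}
The map $R[1/p]\to\Tsc[1/p]$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $\lambda_2uv=p$, the element $u$ is invertible in $\widetilde R[1/p]$. The representation
$$\rho_R=\mat{a}{b/u}{uc}{d}$$
of $G$ has entries in $p^{-1}R$, because $b/u=\lambda_2bv/p$. Its restriction to $G_p$ is the base change of $\rho^\flat$ along $U^\tau\to R$. That restriction is flat, and $R$ is finite and free over $\Z_p$. By \cite[Proposition 2.3.1]{Raynaud} it comes from a $p$-divisible group over $\Ot_K$, so $\rho_R$ is crystalline over $K$.

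Let $y:R\to E$ be an $\Ot$-algebra map to a finite extension of $\Q_p$. The specialization $\rho_y$ of $\rho_R$ is odd and has type $\tau$ at $p$, so it is absolutely irreducible. The main theorem of \cite{Pan} says that, for $p\ge5$, an odd irreducible representation $\Gal(\Qbar/\Q)\to\GL_2(\Qbar_p)$ which is unramified almost everywhere and potentially semistable at $p$ with distinct Hodge--Tate weights is modular up to twist. In view of the weights and the determinant, $\rho_y=\rho_f$ for a newform $f$ of weight two and character $\varepsilon$. Inertia at a prime dividing $N$ has image of order prime to $p$ in $G$, so it acts through $\varepsilon\oplus1$. The type at $p$ shows that $f$ is supercuspidal of conductor $p^2$ there. Thus $f$ has level $Np^2$, and $y$ factors through $\Tsc$.

It remains to show that $R[1/p]$ is reduced. A lifting of $y$ to $E[t]/t^2$ gives, through $\rho_R$, a class in $H^1(G,\ad\rho_f)$. This class is unramified away from $p$, since the inertia groups there are finite. It is crystalline over $K$, and hence over $\Q_p$, because restriction is injective on cohomology with coefficients in $\ad\rho_f\otimes B_{\mathrm{cris}}$. So it lies in the Bloch--Kato Selmer group $H^1_f(\Q,\ad\rho_f)$.

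This Selmer group is zero. If $f$ does not have complex multiplication, this is a theorem of Newton and Thorne \cite[Introduction]{NT}. Otherwise $\rho_f=\mathrm{Ind}_M^\Q\psi$ with $M$ imaginary quadratic, and $\ad\rho_f$ is the sum of the quadratic character of $M$ and $\mathrm{Ind}_M^\Q(\psi/\psi^c)$. The Selmer group of the first summand vanishes because $\mathrm{Cl}(M)$ is finite. The second summand is $V(F)(1)$, where $V(F)$ is the cohomological Galois representation of a newform $F$ of weight three. Kato \cite[Theorem 14.2]{Kato} proves that $H^1_f(\Q,V(F)(j))=0$ for every newform $F$ of weight $h\ge2$ and every $j\ne h/2$ with $1\le j\le h-1$. So the second Selmer group also vanishes.

The lifting of $y$ therefore has constant traces. Since $R$ is generated by traces, the lifting is constant. Thus the artinian ring $R[1/p]$ has no non-zero tangent vectors, and is reduced.
\end{proof}

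\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $R$ is torsion free, Lemmas~\ref{lem:surj} and \ref{lem:generic} give $R\simeq\Tsc$. The ranks are given by Lemma~\ref{lem:count} and the embedding dimension by Lemma~\ref{lem:embdim}. A one dimensional noetherian local ring is a discrete valuation ring exactly when its embedding dimension is one. The remaining assertions are part of Theorem~\ref{thm:koszul}.
\end{proof}

\subsection{Non-split Deformations}

\begin{proof}[Proof of Theorem~\ref{thm:nonsplit}]
Choose cocycles $\xi_0,\dots,\xi_r$ vanishing at $\delta$ whose classes form a basis of $H^1(G,\F(\eta))$, with $\xi_0$ defining $\rhobar$. Consider the extension over $C=\F[[t_1,\dots,t_r]]$ defined by $\xi_0+\sum t_i\xi_i$. Since $H^1(G_p,\F(\eta))$ is spanned by the class of $\rhobar^\flat$, its restriction to $G_p$ is a pushout of $\rhobar^\flat\otimes C$ along an endomorphism of $C(\chi_1)$. It is therefore flat, and so is $\rhobar$. We obtain a map $R(\rhobar)\to C$. A conjugation which trivializes a first order deformation in this family commutes with $\rhobar(\delta)$, so it is diagonal and only rescales $\xi_0$. Hence the map is injective on tangent spaces, and so is surjective.

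Now let $r=0$. Normalize the universal deformation over $R(\rhobar)$ so that $\delta$ acts diagonally and $b(g_0)=1$ for some $g_0\in G$. Consider a first order deformation with constant trace. As in Lemma~\ref{lem:weights}, $a$ and $d$ are constant and $c(h)=b(g_0)c(h)=0$. Then $b$ is constant too, since $H^1(G,\F(\eta))$ has dimension one. Thus $R(\rhobar)$ is generated by traces.

Let $(A,\m)$ be an artinian quotient of $R(\rhobar)$. The ring
$$B=A[[t]]+\sum_{j>0}\m^jt^{-j}\subset A((t))$$
is complete, local and noetherian, and
$$\mat{a}{tb}{t^{-1}c}{d}$$
is a lift of $\diag(\chi_1,\chi_2)$ to $B$. Grading by powers of $t$ expresses $B^2$ as a product of $G$-submodules of $A^2$, so this lift is flat. The resulting map $\widetilde R\to B$ carries traces to traces, and hence $R$ onto $A$. In the limit we obtain a surjection $R\to R(\rhobar)$.

By Ribet's lemma \cite[Proposition 2.1]{Ribet}, each $\rho_f$ belonging to $\Tsc$ has a lattice whose reduction is non-split with subrepresentation $\chi_1$. As $r=0$, this reduction is $\rhobar$. So the isomorphism $R\to\Tsc$ factors through the surjection $R\to R(\rhobar)$, and all three rings are isomorphic.
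\end{proof}

\subsection{The Question of Gross and Lubin}

\begin{proof}[Proof of Corollary~\ref{cor:Zp}]
For $4\le\kappa\le p-3$, the level one Eisenstein series of weight $\kappa$ has Hecke eigenvalues congruent to those of a cusp form if and only if $p\mid B_\kappa$; this follows from \cite{Ribet} and Herbrand's theorem. So $n+n'=0$ if and only if $p\nmid B_\kappa B_{\kappa'}$. In that case $\T_\Eis=\Tsc=\Z_p$ by Theorem~\ref{thm:main}. Then $r=0$, and Theorem~\ref{thm:nonsplit} applies. Otherwise $\Tsc$ has rank at least two, and $\Tsc[1/p]$ is a proper non-zero quotient of $\T_\Eis[1/p]$, which is therefore not a field.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vandiver}]
As $k$ varies, $\omega^{2k}$ and $\omega^{2-2k}$ run through all even powers of $\omega$ other than $1$ and $\omega^2$. The trivial eigenspace of the $p$-class group of $\Q(\zeta_p)$ vanishes. So does the $\omega^2$-eigenspace, by the reflection theorem and Herbrand's theorem, since $B_2=1/6$. Now apply Theorem~\ref{thm:main}, noting that $\Tsc$ has residue field $\F_p$.
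\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:counter}]
We first find an odd integer $q\ge3$ with $v_p(q^{2p}+4)$ odd. Choose an odd $q\ge3$ with $q^2\equiv-4\bmod p$, so that the valuation is positive. If it is not one, then $-4=\alpha^{2p}$ for some $\alpha\in\Z_p^\times$, and any $q\equiv\alpha(1+p^2)\bmod p^3$ gives valuation three.

The real quadratic field $\Q(\sqrt{q^{2p}+4})$ is then ramified at $p$. Its character is $\varepsilon\omega^{(p-1)/2}=\varepsilon\omega^{2k}$, where $\varepsilon$ is even, has conductor prime to $p$, and satisfies $\varepsilon^2=1$. Ichimura \cite{Ich} proves that the class number of $\Q(\sqrt{q^{2j}+4})$ is divisible by $j$ for all $j\ge2$ and all odd $q\ge3$. Hence $s\ge1$, and Theorem~\ref{thm:main} applies.
\end{proof}

For example, one may take $p=13$ and $q=3$, since $3^{26}+4\equiv26\bmod 13^2$.

\section{Koszul Complexes}

This section is pure commutative algebra. We keep the notation $S_j$ and $\m_0$ of Section~\ref{sec:gen}, with $r,s\ge0$ arbitrary.

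\begin{theorem}\label{thm:koszul}
Let $f_1,\dots,f_r\in\m_0S_1$, $g_1,\dots,g_s\in\m_0S_{-1}$ and $h_1,h_2\in\m_0$, and define $R=S_0/\fa$ by \eqref{eq:pres}. Suppose that $R/p$ is finite. Then $R$ is finite and free over $\Ot$, and is Gorenstein. It is a complete intersection if and only if $rs=0$.
\end{theorem}

\subsection{Local Cohomology}

Let $P=\Ot[w,b_0,\dots,b_r,c_0,\dots,c_s]$, graded by weight. Then $S_0$ is the completion of $P_0$ at $(p,w,b_ic_j)$, and $S=\bigoplus_jS_j=P\otimes_{P_0}S_0$ is a noetherian ring, flat over $P$. Put $m=r+s+3$. For a finite $S_0$-module $M$, let $M^\vee=\mathrm{Hom}^{\mathrm{cont}}_\Ot(M,\Ot[1/p]/\Ot)$ be its Matlis dual. The next lemma is a case of well known results on Segre products and modules of covariants \cite{GW,Stanley}. We include a proof.

\begin{lemma}\label{lem:depth}
If $-r\le j\le s$, then $S_j$ has depth $m$ over $S_0$, and $H^m_{\m_0}(S_j)\simeq S_{s-r-j}^\vee$. These isomorphisms are compatible with multiplication by homogeneous elements of $S$.
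\end{lemma}

\begin{proof}
Consider the ideals $\mathfrak b=(p,w,b_0,\dots,b_r)$ and $\mathfrak c=(p,w,c_0,\dots,c_s)$ of $S$. Their intersection is $\m_0S$, so there is a graded Mayer--Vietoris sequence
$$H^i_{\mathfrak b}(S)\oplus H^i_{\mathfrak c}(S)\to H^i_{\m_0}(S)\to H^{i+1}_{\mathfrak b+\mathfrak c}(S)\to H^{i+1}_{\mathfrak b}(S)\oplus H^{i+1}_{\mathfrak c}(S).$$
By flat base change, and since every element of these modules is killed by a power of $\m_0$, they may be computed over $P$. There the \v Cech complex shows that $H^*_{\mathfrak b}$ is spanned by monomials in which every $b_i$ has a negative exponent and no $c_i$ does. Its weights are thus at most $-r-1$. Similarly, the weights of $H^*_{\mathfrak c}$ are at least $s+1$. So for $-r\le j\le s$,
$$H^i_{\m_0}(S_j)\simeq H^{i+1}_{\mathfrak b+\mathfrak c}(S)_j.$$
The ideal $\mathfrak b+\mathfrak c$ is generated by a regular sequence of length $m+1$, so the right side vanishes unless $i=m$. The module $H^{m+1}_{\mathfrak b+\mathfrak c}(S)$ is the direct sum of copies of $\Ot[1/p]/\Ot$ indexed by the monomials with all exponents negative. Taking the coefficient of $(w\prod b_i\prod c_i)^{-1}$, which has weight $s-r$, identifies its part of weight $j$ with $S_{s-r-j}^\vee$.
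\end{proof}

\subsection{The Resolution}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Form the graded Koszul complex over $S$ on the $m$ elements $f_1,\dots,f_r$, $g_1,\dots,g_s$, $h_1,h_2,p$, and let $C_\bullet$ be its part of weight zero. A basis vector involving $\alpha$ of the $f_i$ and $\beta$ of the $g_i$ contributes a summand $S_{\beta-\alpha}$ to $C_\bullet$. Since $-r\le\beta-\alpha\le s$, every term of $C_\bullet$ has depth $m$ by Lemma~\ref{lem:depth}.

The homology of $C_\bullet$ is finitely generated and killed by $\fa+(p)$, so it has finite length. The acyclicity lemma \cite[Lemme 1.8]{PS} says that a complex $0\to C_m\to\dots\to C_0$ of finite modules over a noetherian local ring, with $\mathrm{depth}\,C_i\ge i$ and homology of finite length, is exact in positive degrees. Hence $C_\bullet$ is a resolution of $R/p$.

Let $C'_\bullet$ be the analogous complex with $p$ omitted. Then $H_0(C'_\bullet)=R$, and $C_\bullet$ is the cone of multiplication by $p$ on $C'_\bullet$. The exact sequence
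$$H_1(C'_\bullet)\xrightarrow{\ p\ }H_1(C'_\bullet)\longrightarrow H_1(C_\bullet)=0\longrightarrow R\xrightarrow{\ p\ }R$$
shows that $R$ is torsion free. Since $R$ is complete and $R/p$ is finite, $R$ is finite and free over $\Ot$. By Nakayama's lemma, the sequence also shows that $H_1(C'_\bullet)=0$.

Next, split the resolution $C_\bullet$ into short exact sequences and take local cohomology. Since each term has depth $m$, we find
$$R/p=H^0_{\m_0}(R/p)\simeq\ker\bigl(H^m_{\m_0}(C_m)\to H^m_{\m_0}(C_{m-1})\bigr).$$
Here $C_m=S_{s-r}$ and $C_{m-1}=S_{s-r+1}^{\oplus r}\oplus S_{s-r-1}^{\oplus s}\oplus S_{s-r}^{\oplus3}$. By Lemma~\ref{lem:depth}, the displayed map is, up to signs, the Matlis dual of the map
$$S_{-1}^{\oplus r}\oplus S_1^{\oplus s}\oplus S_0^{\oplus3}\longrightarrow S_0$$
given by the $f_i$, the $g_i$, $h_1$, $h_2$ and $p$. The cokernel of the latter is $R/p$. So $R/p\simeq(R/p)^\vee$, which means that $R/p$ is Gorenstein. Hence so is $R$.

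Finally, $\fa$ is the cokernel of $C'_2\to C'_1$, because $H_1(C'_\bullet)=0$. The image of this map lies in $\m_0C'_1$, as all the $f_i$, $g_i$ and $h_i$ lie in $\m_0S$. So $\fa$ needs as many generators as $C'_1=S_{-1}^{\oplus r}\oplus S_1^{\oplus s}\oplus S_0^{\oplus2}$, namely
$$r(s+1)+s(r+1)+2=2rs+r+s+2.$$
Write $S_0$ as a quotient of the regular ring $\Ot[[w,X_{ij}]]$ by $X_{ij}\mapsto b_ic_j$. The kernel of $\Ot[[w,X_{ij}]]\to R$ has height $rs+r+s+2$, and $R$ is a complete intersection exactly when it can be generated by that many elements. This kernel surjects onto $\fa$, so that is impossible if $rs>0$. If $rs=0$, then $\Ot[[w,X_{ij}]]=S_0$, and $\fa$ has the required number of generators.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~Ash, G.~Stevens.
\emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions},
Duke Math. J. \textbf{53} (1986), 849--868.

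\bibitem{BC}
J.~Bella\"{\i}che, G.~Chenevier.
\emph{Lissit\'e de la courbe de Hecke de $\GL_2$ aux points Eisenstein critiques},
J. Inst. Math. Jussieu \textbf{5} (2006), 333--349.

\bibitem{BK}
T.~Berger, K.~Klosin.
\emph{On deformation rings of residually reducible Galois representations and $R=T$ theorems},
Math. Ann. \textbf{355} (2013), 481--518.

\bibitem{Boe}
G.~B\"ockle.
\emph{On the density of modular points in universal deformation spaces},
Amer. J. Math. \textbf{123} (2001), 985--1007.

\bibitem{Breuil}
C.~Breuil.
\emph{Groupes $p$-divisibles, groupes finis et modules filtr\'es},
Ann. of Math. (2) \textbf{152} (2000), 489--549.

\bibitem{Cal}
F.~Calegari.
\emph{Eisenstein deformation rings},
Compos. Math. \textbf{142} (2006), 63--83.
Statement numbers refer to arXiv:math/0407003.

\bibitem{CDT}
B.~Conrad, F.~Diamond, R.~Taylor.
\emph{Modularity of certain potentially Barsotti--Tate Galois representations},
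J. Amer. Math. Soc. \textbf{12} (1999), 521--567.

\bibitem{Deo}
S.~Deo.
\emph{On density of modular points in pseudo-deformation rings},
arXiv:2105.05823.

\bibitem{Edix}
B.~Edixhoven.
\emph{The weight in Serre's conjectures on modular forms},
Invent. Math. \textbf{109} (1992), 563--594.

\bibitem{EGS}
M.~Emerton, T.~Gee, D.~Savitt.
\emph{Lattices in the cohomology of Shimura curves},
Invent. Math. \textbf{200} (2015), 1--96.

\bibitem{GW}
S.~Goto, K.~Watanabe.
\emph{On graded rings, I},
J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem{GL}
B.~Gross, J.~Lubin.
\emph{The Eisenstein descent on $J_0(N)$},
Invent. Math. \textbf{83} (1986), 303--319.

\bibitem{HHO}
W.~Hart, D.~Harvey, W.~Ong.
\emph{Irregular primes to two billion},
Math. Comp. \textbf{86} (2017), 3031--3049.

\bibitem{Ich}
H.~Ichimura.
\emph{Note on the class numbers of certain real quadratic fields},
Abh. Math. Sem. Univ. Hamburg \textbf{73} (2003), 281--288.

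\bibitem{Kato}
K.~Kato.
\emph{$p$-adic Hodge theory and values of zeta functions of modular forms},
Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem{Kisin}
M.~Kisin.
\emph{Potentially semi-stable deformation rings},
J. Amer. Math. Soc. \textbf{21} (2008), 513--546.

\bibitem{LPW}
J.~Lang, R.~Pollack, P.~Wake.
\emph{Counting level-raising congruences using modular representation theory},
arXiv:2609.05144.

\bibitem{Maz}
B.~Mazur.
\emph{Deforming Galois representations},
in Galois groups over $\Q$, MSRI Publ. \textbf{16}, Springer, 1989, 385--437.

\bibitem{NT}
J.~Newton, J.~Thorne.
\emph{Adjoint Selmer groups of automorphic Galois representations of unitary type},
J. Eur. Math. Soc. \textbf{25} (2023), 1919--1967.

\bibitem{Ohta}
M.~Ohta.
\emph{Companion forms and the structure of $p$-adic Hecke algebras},
J. Reine Angew. Math. \textbf{585} (2005), 141--172.

\bibitem{Pan}
L.~Pan.
\emph{The Fontaine--Mazur conjecture in the residually reducible case},
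J. Amer. Math. Soc. \textbf{35} (2022), 1031--1169.

\bibitem{PS}
C.~Peskine, L.~Szpiro.
\emph{Dimension projective finie et cohomologie locale},
Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem{Ram}
R.~Ramakrishna.
\emph{On a variation of Mazur's deformation functor},
Compositio Math. \textbf{87} (1993), 269--286.

\bibitem{Raynaud}
M.~Raynaud.
\emph{Sch\'emas en groupes de type $(p,\dots,p)$},
Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem{Ribet}
K.~Ribet.
\emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$},
Invent. Math. \textbf{34} (1976), 151--162.

\bibitem{Saito}
T.~Saito.
\emph{Modular forms and $p$-adic Hodge theory},
Invent. Math. \textbf{129} (1997), 607--620.

\bibitem{Savitt}
D.~Savitt.
\emph{On a conjecture of Conrad, Diamond, and Taylor},
Duke Math. J. \textbf{128} (2005), 141--197. Corrected version, arXiv:math/0404327.

\bibitem{SW}
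C.~Skinner, A.~Wiles.
\emph{Residually reducible representations and modular forms},
Publ. Math. IH\'ES \textbf{89} (1999), 5--126.

\bibitem{Stanley}
R.~Stanley.
\emph{Linear Diophantine equations and local cohomology},
Invent. Math. \textbf{68} (1982), 175--193.

\bibitem{Wake}
P.~Wake.
\emph{Hecke algebras associated to $\Lambda$-adic modular forms},
J. Reine Angew. Math. \textbf{700} (2015), 113--128.

\bibitem{WWE}
P.~Wake, C.~Wang-Erickson.
\emph{Ordinary pseudorepresentations and modular forms},
Proc. Amer. Math. Soc. Ser. B \textbf{4} (2017), 53--71.

\bibitem{Zhang}
X.~Zhang.
\emph{Modular points and dimensions of Eisenstein deformation spaces},
arXiv:2512.21249.

\end{thebibliography}
\end{document}
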